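\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Rmk}[Thm]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\bA{\mathbb{A}}
\def\D{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\bS{\mathbf{S}}
\def\bK{\mathbf{K}}
\def\Mbar{\overline{M}}
\def\Stab{\mathrm{Stab}}
\def\Hom{\mathrm{Hom}}
\def\per{\mathrm{per}}
\def\Im{\mathrm{Im}}
\def\ra{\rightarrow}

\title{On categorical measured laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18G80; Secondary 16G20, 20F36, 32G15}
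\keywords{Bridgeland stability conditions, Thurston compactification, measured laminations, spherical objects, Artin groups}

\begin{document}

\begin{abstract}
Bapat, Deopurkar and Licata compactified spaces of stability conditions using the masses of objects, and asked for an interpretation of the boundary points as categorical measured foliations.
We give such an interpretation for the $2$-Calabi--Yau category of every Dynkin quiver.
We first prove that the total dimension of morphisms between spherical objects extends to a continuous intersection form on a finite-dimensional piecewise linear cone, invariant under the Artin group.
We define measured laminations to be the points of zero self-intersection.
We then prove that every point of the compactification is the sum of the mass of a possibly degenerate stability condition and the intersection with a measured lamination carried by its massless objects.
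In particular, the compactification is finite-dimensional.
No model by curves on a surface is used, and the results include the types $E_6$, $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic metric on a closed surface is determined by the lengths of the simple closed curves, even if these are only known up to a common factor.
This places Teichm\"uller space in an infinite-dimensional projective space, where Thurston showed that its limit points are the projective measured laminations \cite{FLP}.
His description rests on two facts about curves.
They have finitely many coordinates, on which mapping classes act by piecewise linear maps, and their intersection number extends continuously to real values of the coordinates.
Bonahon later characterized measured laminations as the geodesic currents of zero self-intersection \cite{Bon}.

Flat metrics have more ways to degenerate, since a part of the surface may survive in the limit.

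\begin{Thm}[Duchin--Leininger--Rafi \cite{DLR}] \label{Thm:DLR}
The projective limits of length functions of flat metrics defined by quadratic differentials are the length functions of mixed structures.
A mixed structure consists of a flat metric on a subsurface and a measured lamination on the complement.
\end{Thm}

A Bridgeland stability condition $\sigma$ on a triangulated category plays the role of a flat metric, and the mass $m_\sigma(X)$ plays the role of the length of a curve.
Bapat, Deopurkar and Licata \cite{BDL} therefore defined a \emph{Thurston compactification} $\Mbar$ of the space of stability conditions.
For the $2$-Calabi--Yau category $\D$ of a quiver, it is the closure of the set of projectivized masses in $\P(\R^\bS)$, where $\bS$ is the set of spherical objects.
They showed that each spherical object gives a point of $\Mbar$, which records the dimensions of its morphism spaces.
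They left the following problem open \cite[Section 1.2.3]{BDL}.
\begin{center}
\vspace{5pt}
What are the categorical measured laminations,\\ and how do they describe the boundary of $\Mbar$?
\vspace{5pt}
\end{center}

The boundary was computed for the quivers $A_2$ and $\widehat{A}_1$ in \cite{BDL}, and a deformation of the $A_2$ case was studied in \cite{BBL}.
In type $A_n$, spherical objects correspond to arcs in a punctured disk \cite{KS}.
Using this model, Bapat, Deopurkar and Licata \cite{BDLsphere} proved that Harder--Narasimhan multiplicities identify the spherical objects with a dense subset of a piecewise linear sphere.
For derived categories of varieties, see the work of Kikuta--Koseki--Ouchi on curves \cite{KKO} and of Polishchuk on abelian surfaces \cite{Pol}.
Degenerations in which some objects become massless are studied in \cite{Bol,BPPW}.

In type $E$ there is no known model for $\D$ by curves, and the Artin group has no geometric embedding in a mapping class group \cite{Waj}.
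Laminations then have to be built from the category itself.
We do this for every Dynkin quiver, following the dictionary in Table \ref{Table}.

\begin{table}[h!]
\begin{tabular}{c|c}
Punctured disk & $2$-Calabi--Yau category \\ \hline\hline
coordinates of an arc & Harder--Narasimhan multiplicities \\ \hline
intersection number & generic dimension of $\Hom^\bullet$ \\ \hline
measured lamination & point of zero self-intersection \\ \hline
flat metric on a subsurface & degenerate mass
\end{tabular}
\vspace{5pt}
\caption{The ingredients of a mixed structure.} \label{Table}
\end{table}

Let $Q$ be a connected Dynkin quiver of type $ADE$ with at least two vertices.
Let $N$ be the number of its positive roots, and $B$ its Artin group.
A generic stability condition on $\D$ has $N$ stable objects up to shift.
Counting how often they occur in an object $X$ gives a vector $x(X)$ in the cone $\cX\cong\R_{\geq0}^N$.
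The stability condition determines a chart on $\cX$, and $B$ acts on $\cX$ by piecewise linear maps (Section \ref{sec:wall}).

\begin{Thm}[see Theorem \ref{Thm:form}]
There is a continuous, symmetric, $B$-invariant function $I\colon\cX\times\cX\ra\R_{\geq0}$, homogeneous and convex in each variable in every chart, such that
\[
I(x(X),x(Y))=\sum_{n\in\Z}\dim\Hom(X,Y[n])
\]
for all spherical objects $X,Y$ that are not shifts of each other, and $I(x(X),x(X))=0$ for all spherical objects $X$.
\end{Thm}

Bonahon's characterization can now be used as a definition.

\begin{Def}[see Definitions \ref{Def:lam} and \ref{Def:mixed}]
A \emph{measured lamination} is a point $L\in\cX$ with $I(L,L)=0$.
A \emph{degenerate mass} is a pointwise limit of masses of stability conditions in a single chamber.
A \emph{mixed structure} is a degenerate mass $m$ together with a measured lamination $L$ such that $m(L)=0$.
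\end{Def}

Our main result is the categorical counterpart of one inclusion in Theorem \ref{Thm:DLR}.

\begin{Thm}[see Theorem \ref{Thm:boundary} and Corollary \ref{Cor:dim}]
Every point of $\Mbar$ is the projective class of a function
\[
X\longmapsto m(X)+I(L,x(X)),\qquad X\in\bS,
\]
where $(m,L)$ is a mixed structure.
The topological dimension of $\Mbar$ is at most $N-1$.
\end{Thm}

In the other direction, we prove that $(m,L)$ occurs whenever $L$ is a limit of multiples of spherical objects that are massless for $m$ (Proposition \ref{Prop:converse}).
We do not determine whether all mixed structures occur.
We also treat only the ordinary mass, which is the case $q=1$ of the family of compactifications in \cite{BDL}.

The form $I$ is constructed in Section \ref{sec:lam}.
In a $2$-Calabi--Yau category, stable objects can be glued in order of phase without any obstruction.
The objects with given Harder--Narasimhan factors are thus parametrized by an affine space, and $I$ is a limit of generic dimensions of morphism spaces.
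Generic dimensions of this kind, and their limits, were studied for quiver representations by Schofield \cite{Sch} and Crawley-Boevey \cite{CB}.

In Section \ref{sec:boundary}, we write the mass of a spherical object as a weighted count of its morphisms from finitely many rigid objects.
When a stability condition degenerates, those rigid objects that stay bounded produce $m$, and the others produce $L$.
Section \ref{sec:examples} contains examples, and Section \ref{sec:questions} lists open questions.
Appendix \ref{app:ss} proves the estimates that we need from a spectral sequence.

\section{Harder--Narasimhan coordinates and measured laminations}
\label{sec:lam}

This section constructs the cone $\cX$ and its intersection form.
We work over $\C$.
The letter $C$ in an inequality denotes a constant, which may change from line to line, and $|\cdot|$ denotes the $\ell^1$-norm of a vector.

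\subsection{The $2$-Calabi--Yau category of a Dynkin quiver} \label{sec:setup}

Let $Q$ have vertices $1,\ldots,r$ and root system $\Phi$.
Let $\Gamma$ be its $2$-Calabi--Yau Ginzburg dg algebra, with indecomposable summands $\Gamma_v$, and let $\D\subset\per\,\Gamma$ be the finite-dimensional derived category \cite{Keller}.
We write $\Hom^n(P,X)=\Hom(P,X[n])$.
For $P\in\per\,\Gamma$ and $X\in\D$ there is a natural duality $\Hom^n(X,P)\cong\Hom^{2-n}(P,X)^\vee$, and we set
\[
h(P,X)\coloneqq\sum_{n\in\Z}\dim\Hom^n(P,X).
\]
This number is subadditive on exact triangles in each variable.

The standard heart $\cA\subset\D$ is the category of finite-dimensional modules over the preprojective algebra.
Its simple objects $S_1,\ldots,S_r$ are spherical, and we put $G=\bigoplus_vS_v$.
The group $K_0(\D)$ with its Euler form $\chi$ is the root lattice.
For $X\in\D$, let $H(X)=\bigoplus_jH^j(X)\in\cA$.
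Let $\ell(X)$ be the length of $H(X)$, and $d_v(X)$ the multiplicity of $S_v$ in it.
Then
\begin{equation} \label{eq:basic}
d_v(X)=h(\Gamma_v,X)\quad\text{and}\quad h(P,X)\leq\ell(X)\,h(P,G).
\end{equation}

The spherical twists $T_v$ \cite{ST} are autoequivalences of $\per\,\Gamma$ that preserve $\D$.
They fit into natural exact triangles
\begin{equation} \label{eq:twist}
\begin{gathered}
\Hom^\bullet(S_v,X)\otimes S_v\ra X\ra T_vX,\\
T_v^{-1}X\ra X\ra\Hom^\bullet(X,S_v)^\vee\otimes S_v,
\end{gathered}
\end{equation}
and they define an action of $B$ on $\D$.
When we apply $g\in B$ to an object of $\per\,\Gamma$, any word for $g$ may be used.

We write a stability condition \cite{Bri} as $\sigma=(Z,\cP)$, and denote the Harder--Narasimhan factor of $X$ of phase $\phi$ by $X_\phi$.
The mass of $X$ is $m_\sigma(X)=\sum_\phi|Z(X_\phi)|$.
Let $\cU$ be the set of stability conditions with heart $\cA$ and $\Im\,Z(S_v)>0$ for all $v$, and let $\Stab(\D)$ be the connected component that contains $\cU$.
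We use the following known facts.

\begin{Thm}[\cite{BriKleinian,BT,BDLspherical}] \label{Thm:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $\Stab(\D)\ra\Hom(K_0(\D),\C)$ is a local homeomorphism onto the set of $Z$ that vanish on no root.
The group $B$ acts on $\Stab(\D)$, and every $\sigma\in\Stab(\D)$ with $\cP(0)=0$ lies in $g\cU$ for some $g\in B$.
\item Every spherical object is a shift of $gS_v$ for some $g\in B$ and some $v$.
\item The full twist $\Delta^2$ is a central element of $B$, is a product of the $T_v$ with positive exponents, and satisfies $\Delta^2S_v\cong S_v[-2]$ for all $v$.
\end{enumerate}
\end{Thm}

A stable object $E$ has nonzero class, and $\chi(E,E)=2-\dim\Hom^1(E,E)$.
As $\chi$ is even and positive definite, $E$ is spherical and its class is a root.
If $E$ and $F$ are distinct stable objects of the same phase, then
\begin{equation} \label{eq:samephase}
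\chi(E,F)=-\dim\Hom^1(E,F)\leq0.
\end{equation}

We call $\sigma$ \emph{generic} if $Z(\alpha)/Z(\gamma)\notin\R$ for all roots $\alpha\neq\pm\gamma$.
A \emph{chamber} is a connected component of the set of generic stability conditions.
Harder--Narasimhan filtrations are constant on a chamber.

Let $\sigma$ be generic.
By \eqref{eq:samephase} there is at most one stable object of each phase, and every semistable object is a direct sum of copies of a stable one.
Moreover, every root is the class of a stable object.
Indeed, if $\cP(\theta)=0$, then the simple objects of $\cP(\theta,\theta+1]$ give a base of $\Phi$ by Theorem \ref{Thm:known}(a), so no root has its central charge in $\R e^{i\pi\theta}$.
We define
\[
x^\sigma(X)\in\N^{\Phi/\pm}\cong\N^N
\]
by letting $x^\sigma_\alpha(X)$ be the number of stable factors of $X$ of class $\pm\alpha$.

\begin{Def}
A \emph{Hom function} is a function on the objects of $\D$ of the form $\sum_jc_j\,h(P_j,-)$, where the sum is finite, $c_j\geq0$, and $P_j\in\per\,\Gamma$.
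\end{Def}

The next lemma is a version of Crofton's formula.
The corresponding expression of flat length as an integral of intersection numbers is the starting point of \cite{DLR}.

\begin{Lem} \label{Lem:Crofton}
There is a finite family $(P_j)_{j\in J}$ of objects of the form $g\Gamma_v$ with the following property.
For every $\tau\in\cU$ there are $c_j\geq0$ such that $m_\tau=\sum_{j\in J}c_j\,h(P_j,-)$.
In particular, $m_\sigma$ is a Hom function for every $\sigma\in\Stab(\D)$.
\end{Lem}

\begin{proof}
Suppose that $\theta\in[0,1]$ and that no root has its central charge in $\R e^{i\pi\theta}$.
Then $\cP(\theta,\theta+1]=g_\theta\cA$ for some $g_\theta\in B$.
Group the factors $X_\phi$ into the cohomology objects of $X$ for this heart.
This gives
\[
\sum_\phi\big|\Im(e^{-i\pi\theta}Z(X_\phi))\big|
=\sum_v\Im\big(e^{-i\pi\theta}Z(g_\theta S_v)\big)\,h(g_\theta\Gamma_v,X),
\]
with positive coefficients on the right.
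The integral of the left side over $[0,1]$ is $\frac2\pi m_\tau(X)$.
The pairs $(\tau,\theta)$ under consideration form a semialgebraic set, and the heart is constant on each of its finitely many components.
So finitely many elements $g_\theta$ suffice for all $\tau$.
The last assertion follows from Theorem \ref{Thm:known}(a), since rotating $\sigma$ does not change masses.
\end{proof}

\subsection{Generic objects} \label{sec:generic}

Fix a generic $\sigma$.
Denote its stable objects by $E_\phi$, where $\phi$ runs over their set of phases $\Lambda\subset\R$.
A \emph{type} is a finitely supported function $\xi\colon\Lambda\ra\N$.
An object $X$ has type $\xi$ if $X_\phi\cong E_\phi^{\oplus\xi(\phi)}$ for all $\phi\in\Lambda$.

Choose a minimal $A_\infty$-model of $\per\,\Gamma$, and consider the affine space
\[
\bA(\xi)\coloneqq\bigoplus_{\phi<\psi}\Hom(\C^{\xi(\phi)},\C^{\xi(\psi)})\otimes\Hom^1(E_\phi,E_\psi).
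\]
For $\phi<\psi$ we have $\Hom^2(E_\phi,E_\psi)\cong\Hom(E_\psi,E_\phi)^\vee=0$.
Hence every $\delta\in\bA(\xi)$ solves the Maurer--Cartan equation, and defines a twisted complex $X_\delta$ on $\bigoplus_\phi\C^{\xi(\phi)}\otimes E_\phi$; see \cite[Section 3]{Seidel}.
It has type $\xi$.
Conversely, an object of type $\xi$ is an iterated cone of its Harder--Narasimhan factors, so it is isomorphic to some $X_\delta$.

The spaces $\Hom^\bullet(P,X_\delta)$ and $\Hom^\bullet(X_{\delta'},X_\delta)$ are computed by finite-dimensional complexes whose differentials are polynomial in $\delta$ and $\delta'$.
So for a Hom function $F$ the minima
\[
F(\xi)\coloneqq\min_{\delta\in\bA(\xi)}F(X_\delta),\qquad
h(\xi,\eta)\coloneqq\min_{(\delta,\delta')\in\bA(\xi)\times\bA(\eta)}h(X_\delta,X_{\delta'})
\]
are attained on dense Zariski open sets.
The function $h(\xi,\eta)$ is symmetric and is unchanged when either type is shifted.
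Taking direct sums shows that it is subadditive in each variable.

\begin{Lem} \label{Lem:Lipschitz}
There is a constant $C$, depending only on $\sigma$, such that
\[
|h(\xi,\eta)-h(\xi',\eta)|\leq C\,|\xi-\xi'|\,|\eta|
\]
for all types $\xi,\xi',\eta$.
\end{Lem}

\begin{proof}
We may assume that $\xi$ is obtained from $\xi'$ by adding one copy of $E_\theta$.
Subadditivity gives $h(\xi,\eta)\leq h(\xi',\eta)+C|\eta|$.

For the opposite inequality, take $\delta\in\bA(\xi)$ and $\delta'\in\bA(\eta)$ that attain $h(\xi,\eta)$.
Write $\delta=\sum_aM_a\otimes a$, where $a$ runs over bases of the spaces $\Hom^1(E_\phi,E_\psi)$.
Let $e$ be the last basis vector of $\C^{\xi(\theta)}$, and $\pi$ the coordinate projection onto $\C e$.
Define $\delta^\circ\in\bA(\xi)$ by replacing each $M_a$ with $(1-\pi)M_a(1-\pi)$.
Then $X_{\delta^\circ}=X'\oplus E_\theta$, where $X'$ has type $\xi'$.

We compare the differentials $D$ and $D^\circ$ that compute $\Hom^\bullet(X_{\delta'},X_\delta)$ and $\Hom^\bullet(X_{\delta'},X_{\delta^\circ})$.
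Both act on
\[
\bigoplus_{\psi,\phi}\Hom(\C^{\eta(\psi)},\C^{\xi(\phi)})\otimes\Hom^\bullet(E_\psi,E_\phi).
\]
A term of $D$ takes $\Hom^n(E_\psi,E_\phi)$ to $\Hom^{n+1}(E_{\psi'},E_{\phi'})$ with $\psi'\leq\psi$ and $\phi'\geq\phi$.
On the matrix factor, it multiplies on the left by a product of the $M_a$ leading from $\phi$ to $\phi'$, and on the right by a product of coefficients of $\delta'$.
Stability and duality show that $\Hom^n(E_\psi,E_\phi)$ vanishes unless $0\leq n+\phi-\psi\leq2$.
So only terms with $\phi'\leq\phi+1$ occur.

After expanding the factors $1-\pi$, every product of matrices in $D-D^\circ$ contains $\pi$.
Its image therefore lies in the span $W=\bigoplus_\phi W_\phi$ of the vectors $M_{a_s}\cdots M_{a_1}e$, where $s\geq0$ and the phases involved lie in $[\theta,\theta+1]$.
Each $M_a$ strictly raises the phase, so $\dim W\leq C$.
The image of $D-D^\circ$ is contained in
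\[
\bigoplus_{\psi,\phi}\Hom(\C^{\eta(\psi)},W_\phi)\otimes\Hom^\bullet(E_\psi,E_\phi),
\]
which has dimension at most $C|\eta|$.
Hence
\[
h(\xi',\eta)\leq h(X_{\delta'},X_{\delta^\circ})\leq h(\xi,\eta)+2C|\eta|. \qedhere
\]
\end{proof}

For spherical objects, the following statement is proved in \cite{BDLsphere}.

\begin{Lem} \label{Lem:rigid}
Up to isomorphism, there is at most one object $X$ of a given type with $\Hom^1(X,X)=0$.
\end{Lem}

\begin{proof}
Write $X=X_{\delta_0}$, and consider the complexes that compute $\Hom^\bullet(X,X_\delta)$.
They are exact in degree $1$ at $\delta_0$.
By semicontinuity of ranks, the differential from degree $0$ to degree $1$ has constant rank near $\delta_0$.
So the identity of $X$ extends to a family of closed morphisms $X\ra X_\delta$ on a Zariski neighborhood of $\delta_0$.
The length of the cone is upper semicontinuous and vanishes at $\delta_0$.
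Thus $X_\delta\cong X$ on a dense open subset of $\bA(\xi)$, and any two such subsets meet.
\end{proof}

\subsection{Wall-crossing} \label{sec:wall}

The non-generic central charges form a union of distinct irreducible real quadrics, one for each plane spanned by two roots.
Any two chambers can therefore be joined by a path that crosses finitely many walls, one at a time.
Let $\sigma_0$ be a crossing point, and let $\sigma_+$ and $\sigma_-$ be nearby points on its two sides.
The Harder--Narasimhan filtrations for $\sigma_\pm$ refine those for $\sigma_0$.

Up to integers, only one phase $\phi$ of $\sigma_0$ is shared by several roots.
These roots are the positive roots of a subsystem of type $A_1\times A_1$ or $A_2$, with simple roots $\alpha$ and $\gamma$.
Each of them is the class of a $\sigma_+$-stable object, hence of a $\sigma_0$-semistable one.
By \eqref{eq:samephase}, there are exactly two $\sigma_0$-stable objects $E$ and $F$ of phase $\phi$, and their classes are $\alpha$ and $\gamma$.

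In type $A_1\times A_1$ they have no extensions, and no multiplicity changes across the wall.
In this case let $R$ be the identity map.

In type $A_2$ there are unique non-split extensions
\[
0\ra E\ra U\ra F\ra0,\qquad 0\ra F\ra V\ra E\ra0.
\]
Label the sides so that $E,U,F$ are $\sigma_+$-stable of increasing phases, and $F,V,E$ are $\sigma_-$-stable of increasing phases.
The composition pairing between $\Hom^1(E,F)$ and $\Hom^1(F,E)$ is perfect, so $\Hom^1(E,U)=\Hom^1(U,F)=0$.
A twisted complex on copies of $E,U,F$ is thus given by a single matrix, the coefficient of $\Hom^1(E,F)$.
If this matrix has rank $v$, the twisted complex has the form
\begin{equation} \label{eq:summands}
E^{\oplus a}\oplus F^{\oplus b}\oplus U^{\oplus u}\oplus V^{\oplus v},
\end{equation}
and $ab=0$ exactly when the rank is maximal.
Every $\sigma_0$-semistable object of phase $\phi$ arises in this way.
The multiplicities of $\alpha,\alpha+\gamma,\gamma$ in \eqref{eq:summands} are $(a+v,u,b+v)$ for $\sigma_+$, and $(a+u,v,b+u)$ for $\sigma_-$.

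Let $R$ act on these three coordinates by
\[
R(p,q,s)=(p+q-\mu,\ \mu,\ s+q-\mu),\qquad\mu=\min(p,s),
\]
and let it fix the other coordinates.
This is an involution of $\R_{\geq0}^N$, and
\begin{equation} \label{eq:error}
(a+u,v,b+u)=R(a+v,u,b+v)+\min(a,b)\cdot(1,-1,1).
\end{equation}
We also let $R$ act on types, by applying it separately near each phase in $\phi+\Z$.

\begin{Rmk}
The map $R$ is Lusztig's transition map \cite{Lus}.
Baumann and Kamnitzer \cite{BK} realized these maps on generic modules over preprojective algebras.
A braid group action on sequences of crystal elements, which is a combinatorial relative of the action on types, was constructed by Park \cite{Park}.
\end{Rmk}

\begin{Lem} \label{Lem:wall}
Let $\xi,\eta$ be $\sigma_+$-types, so that $R\xi,R\eta$ are $\sigma_-$-types.
Then $h(\xi,\eta)=h(R\xi,R\eta)$, and every Hom function takes the same value on $\xi$ and on $R\xi$.
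\end{Lem}

\begin{proof}
On a dense open subset of $\bA(\xi)$, the matrices above have maximal rank at all phases in $\phi+\Z$.
On this subset $X_\delta$ has $\sigma_-$-type $R\xi$, by \eqref{eq:error}.
The minima that define our functions are attained on dense open sets as well.
So applying $R$ cannot increase them.
Now exchange the two sides of the wall.
\end{proof}

For $x\in\N^N$, let $x^{[n]}$ be the type in which each stable object of class $\pm\alpha$ and phase in $(0,n]$ has multiplicity $x_\alpha$, and no other stable object occurs.
Let $R_{\sigma'\sigma}$ be the composition of the maps $R$ along a path from $\sigma$ to $\sigma'$.
The type $x^{[n]}$ is periodic away from the ends of $(0,n]$, and $R$ is Lipschitz.
Hence
\begin{equation} \label{eq:long}
\big|R_{\sigma'\sigma}(x^{[n]})-(R_{\sigma'\sigma}x)^{[n]}\big|\leq C|x|,
\end{equation}
where $C$ depends only on the path.

\begin{Prop} \label{Prop:charts}
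The map $R_{\sigma'\sigma}$ on $\R_{\geq0}^N$ does not depend on the path.
There is a constant $C$, depending on $\sigma$ and $\sigma'$, such that
\[
\big|x^{\sigma'}(K)-R_{\sigma'\sigma}\,x^\sigma(K)\big|\leq C\sqrt{h(K,K)}
\]
for all $K\in\D$.
The left side is zero if $K$ is spherical.
\end{Prop}

\begin{proof}
Consider a closed path at $\sigma$ that takes $x\in\N^N$ to $x'$.
Let $\tau$ lie in the chamber of $\sigma$, with central charge $Z$.
By Lemma \ref{Lem:Crofton}, we can apply Lemma \ref{Lem:wall} to $m_\tau$ and $x^{[n]}$.
Dividing by $n$ and using \eqref{eq:long} gives $\sum_\alpha(x_\alpha-x'_\alpha)|Z(\alpha)|=0$.
This identity extends to all $Z$ by analytic continuation and continuity.
At a general point of the hyperplane $Z(\alpha)=0$, only the function $|Z(\alpha)|$ fails to be differentiable.
Therefore $x=x'$.
The same holds for real $x$ by homogeneity and continuity.

It suffices to prove the estimate for one wall of type $A_2$.
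Write $\bigoplus_{j\in\Z}K_{\phi+j}[-j]$ in the form \eqref{eq:summands}, where the factors are taken for $\sigma_0$.
If $K\neq0$, then $2ab<h(K,K)$ by Lemma \ref{Lem:ss}(a).
Thus $\min(a,b)\leq\sqrt{h(K,K)}$, and $\min(a,b)=0$ if $K$ is spherical.
Both claims now follow from \eqref{eq:error}.
\end{proof}

\begin{Def}
Let $\cX$ be the set of families $x=(x^\sigma)$ of vectors in $\R_{\geq0}^{\Phi/\pm}$, indexed by the generic $\sigma$, with $x^{\sigma'}=R_{\sigma'\sigma}x^\sigma$.
Each map $x\mapsto x^\sigma$ is a bijection, called a \emph{chart}.
An element $g\in B$ acts on $\cX$ by $(gx)^{g\sigma}_{g\alpha}=x^\sigma_\alpha$.
\end{Def}

We fix a generic base point $\tau_0\in\cU$, and compute in its chart unless we say otherwise.
Let $x(K)\in\cX$ be the point with coordinates $x^{\tau_0}(K)$.
Let $\ell$ be the linear function on this chart that weights each positive root by its height, so that $\ell(x(K))=\ell(K)$.
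Proposition \ref{Prop:charts} gives
\begin{equation} \label{eq:equivariance}
|x(gK)-g\,x(K)|\leq C_g\sqrt{h(K,K)},
\end{equation}
and $x(gK)=g\,x(K)$ if $K$ is spherical.

\subsection{The intersection form} \label{sec:form}

\begin{Thm} \label{Thm:form}
There is a symmetric $B$-invariant function $I\colon\cX\times\cX\ra\R_{\geq0}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item In every chart, $I$ is homogeneous and convex in each variable, and
\[
|I(x,y)-I(x',y)|\leq C\,|x-x'|\,|y|.
\]
\item $I(x(K),x(K'))\leq h(K,K')$ for all $K,K'\in\D$.
\item For each spherical object $Y$ there is a constant $C_Y$ such that
\[
h(K,Y)\leq I(x(K),x(Y))+C_Y\sqrt{h(K,K)}\quad\text{for all }K\in\D.
\]
\item Let $X$ and $Y$ be spherical. Then $I(x(X),x(Y))$ is zero if $X$ is a shift of $Y$, and equals $h(X,Y)$ otherwise.
\end{enumerate}
\end{Thm}

The proof uses a lemma that recovers morphisms from a simple object out of lengths.
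Fix a vertex $v$, and write $S=S_v$ and $T=T_v$.
For an object of $\D$, or for a point of $\cX$, define
\[
D(X)\coloneqq\max\{\ell(TX),\ell(T^{-1}X)\}-\ell(X).
\]

\begin{Lem} \label{Lem:simple}
Let $X\in\D$.
\begin{enumerate}[label=(\alph*)]
\item If $H(A)\cong S^{\oplus p}$, then $h(A,X)\geq p\,D(X)$.
\item $h(S,X)\leq D(X)+2\sqrt{h(X,X)}$.
\item Suppose that $X$ is spherical and is not a shift of $S$. Then $h(S,X)=D(X)$, and
\[
x(T^nX)=n\,h(S,X)\,x(S)+O(1)\quad\text{as }n\ra+\infty.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Put $M=H(X)$.
Let $s,e,t$ be the dimensions of $\Hom^n(S,M)$ for $n=0,1,2$.
By duality, they are also the dimensions of $\Hom^n(M,S)$ for $n=2,1,0$.
Let $k$ be the dimension of the space of maps $S\ra M$ induced by $\Hom^\bullet(S,X)$.
Define $k'$ in the same way using $\Hom^\bullet(X,S)$.
Lemma \ref{Lem:ss}(b), applied in both directions, gives
\[
h(S,X)=e+2k+t-s=e+2k'+s-t.
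\]
So $h(S,X)=e+k+k'$ and $k-k'=s-t$.
The long exact cohomology sequences of \eqref{eq:twist} give
\[
\ell(TX)-\ell(X)=h(S,X)-2k,\qquad\ell(T^{-1}X)-\ell(X)=h(S,X)-2k'.
\]
Consequently
\begin{equation} \label{eq:D}
D(X)=h(S,X)-2\min(k,k')=e+|s-t|.
\end{equation}
Lemma \ref{Lem:ss}(b) also gives $h(A,X)\geq pe+|ps-pt|$, which proves (a).

The compositions of maps from $X$ to shifts of $S$ with maps from $S$ to shifts of $X$ induce $kk'$ linearly independent endomorphisms of $M$.
Hence $kk'\leq h(X,X)$, which proves (b).

Now let $X$ be as in (c), and apply Lemma \ref{Lem:ss}(b) to the pair $(X,X)$.
The source and target of $\partial$ have the same dimension, so its kernel is spanned by the identity of $M$.
If $kk'>0$, then this identity factors through one copy of $S$, and $X$ is a shift of $S$.
So $kk'=0$, and $h(S,X)=D(X)$ by \eqref{eq:D}.

Write $h=h(S,X)$.
If $h=0$, then $TX\cong X$, so assume $h>0$.
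Let $\lambda_n=\ell(T^{n+1}X)-\ell(T^nX)$.
Applying the equality just proved to $T^nX$ gives $\max(\lambda_n,-\lambda_{n-1})=h$.
Lengths are nonnegative, so $\lambda_{n-1}\neq-h$ for some $n$.
Then $\lambda_n=h$, and by induction all later increments equal $h$.
Thus $\ell(T^nX)=nh+O(1)$.
Finally, $T$ does not change $d_w$ for $w\neq v$.
So all coordinates of $x(T^nX)$ other than the multiplicity of $S$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:form}]
Fix a chart and vectors $x,y\in\N^N$.
The number $h(k\,x^{[n]},k'y^{[n']})$ is subadditive in each of $k,n,k',n'$.
By Fekete's lemma in several variables, the limit
\[
I(x,y)\coloneqq\lim_{k,n,k',n'\ra\infty}\frac{h(k\,x^{[n]},k'y^{[n']})}{k\,n\,k'n'}
\]
exists.
It is symmetric, subadditive in each variable, and homogeneous under positive integers.
Lemma \ref{Lem:Lipschitz} gives the estimate in (a).
So $I$ extends to rational vectors by homogeneity, and to real vectors by continuity, and the extension satisfies (a).
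Lemma \ref{Lem:wall}, the estimate \eqref{eq:long} and Lemma \ref{Lem:Lipschitz} show that $I$ does not depend on the chart.
Since autoequivalences preserve $h$, it is $B$-invariant.

\medskip

\noindent\emph{Proof of (b):}
The type of $\bigoplus_{j=0}^{n-1}K[j]^{\oplus k}$ differs from $k\,x(K)^{[n]}$ by $O(k)$, uniformly in $n$.
The same holds for $K'$.
By Lemma \ref{Lem:Lipschitz},
\[
h\big(k\,x(K)^{[n]},k\,x(K')^{[n]}\big)\leq k^2n^2\,h(K,K')+O(k^2n).
\]

\medskip

\noindent\emph{Proof of (c):}
We first show that
\begin{equation} \label{eq:lower}
I(x,x(S))\geq D(x)\quad\text{for all }x\in\cX.
\end{equation}
We may assume that $x$ is integral.
For $g\in B$, the function $\ell\circ g=h(g^{-1}\Gamma,-)$ is a Hom function.
It is constant on the objects of a given $g^{-1}\tau_0$-type.
So Lemma \ref{Lem:wall} and \eqref{eq:long} show that every object $W$ of $\tau_0$-type $k\,x^{[n]}$ satisfies
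\[
\ell(gW)\geq kn\,\ell(gx)-O(k).
\]
Taking $g=T^{\pm1}$ and using $\ell(W)=kn\,\ell(x)$, we get $D(W)\geq knD(x)-O(k)$.
An object $A$ of type $k'x(S)^{[n']}$ has $H(A)\cong S^{\oplus k'n'}$.
Hence Lemma \ref{Lem:simple}(a) gives \eqref{eq:lower}.

By Theorem \ref{Thm:known}(b) we may assume that $Y=gS$, so that $x(Y)=g\,x(S)$.
Put $\epsilon=\sqrt{h(K,K)}$.
Using Lemma \ref{Lem:simple}(b), then \eqref{eq:equivariance}, and then \eqref{eq:lower}, we find
\begin{align*}
h(K,Y)=h(S,g^{-1}K)&\leq D(g^{-1}K)+2\epsilon\\
&\leq D(g^{-1}x(K))+C_Y\epsilon\\
&\leq I(g^{-1}x(K),x(S))+C_Y\epsilon=I(x(K),x(Y))+C_Y\epsilon.
\end{align*}

\medskip

\noindent\emph{Proof of (d):}
Suppose that $K=X$ is spherical and is not a shift of $Y$.
Then the error terms in the last computation vanish, by Lemma \ref{Lem:simple}(c) and Proposition \ref{Prop:charts}.
Together with (b), this gives $I(x(X),x(Y))=h(X,Y)$.

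It remains to show that $I(x(S),x(S))=0$.
Let $w$ be a vertex adjacent to $v$.
Then $I(x(T^nS_w),x(S))=1$ for all $n$, while $x(T^nS_w)/n$ tends to $x(S)$ by Lemma \ref{Lem:simple}(c).
The claim follows from (a).
\end{proof}

\begin{Def} \label{Def:lam}
A \emph{measured lamination} is a point $L\in\cX$ with $I(L,L)=0$.
\end{Def}

Measured laminations form a closed $B$-invariant cone, which contains the spherical objects.
They also arise from large objects with few self-extensions, and they record the morphisms from such objects.

\begin{Cor} \label{Cor:limit}
Let $K_n\in\D$ and $R_n>0$.
Suppose that $x(K_n)/R_n$ tends to $L\in\cX$, and that $h(K_n,K_n)/R_n^2$ tends to zero.
Then $L$ is a measured lamination.
Moreover, for every spherical object $Y$ and every generic $\sigma$,
\[
\lim_{n\ra\infty}\frac{h(K_n,Y)}{R_n}=I(L,x(Y))\quad\text{and}\quad\lim_{n\ra\infty}\frac{x^\sigma(K_n)}{R_n}=L^\sigma.
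\]
\end{Cor}

\begin{proof}
The first two assertions follow from parts (a), (b) and (c) of Theorem \ref{Thm:form}.
The last one follows from Proposition \ref{Prop:charts}.
\end{proof}

\section{Boundary points as mixed structures}
\label{sec:boundary}

We now describe the points of the Thurston compactification.
For a function $F$ on $\bS$, write $F(G)=\sum_vF(S_v)$.
Every mass satisfies $0\leq m_\sigma(X)\leq\ell(X)\,m_\sigma(G)$, by Lemma \ref{Lem:Crofton} and \eqref{eq:basic}.
We can therefore identify $\Mbar$ with the closure in $\R^\bS$ of the set of masses normalized by $m_\sigma(G)=1$.
This closure is compact.
It is metrizable, because $\bS$ is countable.

\begin{Def} \label{Def:mixed}
Let $\sigma$ be generic, and let $Z$ be a limit of central charges of stability conditions in the chamber of $\sigma$.
The associated \emph{degenerate mass} is defined on objects and on points of $\cX$ by
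\[
m(X)=\sum_{\alpha\in\Phi/\pm}x^\sigma_\alpha(X)\,|Z(\alpha)|,\qquad
m(L)=\sum_{\alpha\in\Phi/\pm}L^\sigma_\alpha\,|Z(\alpha)|.
\]
A \emph{mixed structure} is a pair $(m,L)$, where $m$ is a degenerate mass and $L$ is a measured lamination with $m(L)=0$.
\end{Def}

The masses $m_\sigma$ and the zero function count as degenerate masses.
The condition $m(L)=0$ says that $L^\sigma$ is supported on the massless stable objects.

\begin{Thm} \label{Thm:boundary}
For every $F\in\Mbar$ there is a mixed structure $(m,L)$ such that
\[
F(X)=m(X)+I(L,x(X))\quad\text{for all }X\in\bS.
\]
\end{Thm}

The objects $P_j$ of Lemma \ref{Lem:Crofton} do not lie in $\D$, so they have no coordinates.
Our first step is to replace them by objects that do.

By \eqref{eq:twist} and Theorem \ref{Thm:known}(c), there is a natural transformation $\vartheta\colon\Delta^{-2}\ra\mathrm{id}$ on $\per\,\Gamma$ whose cones lie in $\D$.
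Define $K_v\in\D$ by the exact triangle
\begin{equation} \label{eq:loop}
\Delta^{-2}\Gamma_v\xrightarrow{\ \vartheta\ }\Gamma_v\longrightarrow K_v.
\end{equation}
Let $\bK$ be the set of all shifts of the objects $gK_v$, for $g\in B$ and $1\leq v\leq r$.

\begin{Lem} \label{Lem:loops}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $h(gK_v,X)=2\,h(g\Gamma_v,X)$ for all $g\in B$ and all $X\in\bS\cup\bK$.
\item There is a constant $C$ such that $\ell(X)\leq C\,h(X,G)$ for all $X\in\bK$.
\item Up to shift and isomorphism, $\bK$ has only finitely many objects of length less than any given bound.
\end{enumerate}
\end{Lem}

\begin{proof}
The functor $\Delta^2[2]$ fixes each simple object.
So it preserves $\cA$ and the functions $d_v$.
From \eqref{eq:loop} we see that $\Hom^n(K_v,G)$ is one-dimensional for $n=0$ and $n=3$, and is zero otherwise.

Let $Y\in\D$ be nonzero, with lowest and highest cohomology in degrees $p\leq q$.
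A simple quotient of $H^q(Y)$ shows that the lowest degree of $\Hom^\bullet(Y,G)$ is $-q$.
By duality, a simple subobject of $H^p(Y)$ shows that the highest degree is $2-p$.
In particular $h(Y,G)\geq2$.
It follows that $K_v$ is indecomposable, and that its cohomology lies in degrees $-1$ and $0$.

For (a) we may assume that $g=1$, since $\bS\cup\bK$ is $B$-invariant.
Write $X$ as a shift of $g'X_0$, where $X_0$ is some $S_w$ or some $K_w$.
Then $X_0$ has cohomology in degrees $\geq-1$, and $\Delta^{-2}X_0$ has cohomology in degrees $\leq-2$.
As $\Delta^2$ is central,
\[
\Hom(\Delta^{-2}X,X)\cong\Hom(\Delta^{-2}X_0,X_0)=0.
\]
So $\vartheta$ vanishes on $X$ and on its shifts.
By naturality, $f\circ\vartheta=0$ for every $f\colon\Gamma_v\ra X[n]$.
The triangle \eqref{eq:loop} now gives $h(K_v,X)=d_v(X)+d_v(\Delta^2X)=2d_v(X)$, which is (a).

Part (b) follows, since
\[
2\ell(X)=\sum_vh(K_v,X)\leq\sum_v\ell(K_v)\,h(X,G).
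\]

For (c), note that $H^1(K_v)=0$ and $H^0(\Delta^2K_v)=0$.
Applying $\Hom(-,K_v)$ to \eqref{eq:loop} gives $\Hom^1(K_v,K_v)=0$.
Thus every $X\in\bK$ is indecomposable and satisfies $\Hom^1(X,X)=0$.
If $H^j(X)=0$, then $X$ is the direct sum of its truncations $X^{<j}$ and $X^{>j}$, because
\[
\Hom^1(X^{>j},X^{<j})\cong\Hom^1(X^{<j},X^{>j})^\vee=0.
\]
So the cohomology of $X$ occupies consecutive degrees.
A bound on $\ell(X)$ therefore leaves only finitely many $\tau_0$-types up to shift.
Now apply Lemma \ref{Lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:boundary}]
Choose generic stability conditions $\sigma_n$ such that $m_{\sigma_n}(G)=1$ and $m_{\sigma_n}$ tends to $F$ on $\bS$.
After a rotation, we have $\sigma_n=g_n\tau_n$ with $g_n\in B$ and $\tau_n\in\cU$.
We will pass to subsequences several times without changing the notation.
Only finitely many chambers meet $\cU$, so we may assume that the $\tau_n$ lie in a single chamber.

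Write $P_j=b_j\Gamma_{v_j}$ for the objects of Lemma \ref{Lem:Crofton}, and put $A_j=b_jK_{v_j}\in\bK$.
There are numbers $c_{j,n}\geq0$ such that
\[
m_{\tau_n}=\sum_{j\in J}c_{j,n}\,h(P_j,-),\qquad m_{\sigma_n}=\sum_{j\in J}c_{j,n}\,h(g_nP_j,-).
\]
Our normalization reads
\begin{equation} \label{eq:normal}
\sum_{j\in J}c_{j,n}\,h(g_nP_j,G)=1.
\end{equation}
Since $h(g_nP_j,G)\geq1$, we may assume that each $c_{j,n}$ converges to a limit $c_j$.
The central charges of the $\tau_n$ are then bounded, and we may assume that they converge.
So $\sum_jc_j\,h(P_j,-)$ is a degenerate mass for the chamber of the $\tau_n$.

We may also assume that $J=J_0\sqcup J_\infty$, where $h(g_nP_j,G)$ is bounded for $j\in J_0$ and tends to infinity for $j\in J_\infty$.
By \eqref{eq:normal}, we have $c_j=0$ for $j\in J_\infty$.

\medskip

\noindent\emph{The degenerate mass.}
Let $j\in J_0$.
By parts (a) and (b) of Lemma \ref{Lem:loops}, the length of $g_nA_j$ is bounded.
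By part (c), we may assume that $g_nA_j$ is independent of $n$ up to shift.
Part (a) then gives
\begin{equation} \label{eq:constant}
h(g_nP_j,X)=h(g_1P_j,X)\quad\text{for }j\in J_0\text{ and }X\in\bS\cup\bK.
\end{equation}
Define
\[
m\coloneqq\sum_{j\in J}c_j\,h(g_1P_j,-)=\sum_{j\in J_0}c_j\,h(g_1P_j,-).
\]
This is a degenerate mass for the chamber of $\sigma_1$.
By \eqref{eq:constant},
\begin{equation} \label{eq:short}
\lim_{n\ra\infty}\sum_{j\in J_0}c_{j,n}\,h(g_nP_j,X)=m(X)\quad\text{for }X\in\bS.
\end{equation}

\medskip

\noindent\emph{The lamination.}
Put
\[
R_n=n\sum_{j\in J}\ell(g_nA_j),\qquad a_{j,n}=\Big\lfloor\frac{R_nc_{j,n}}{2}\Big\rfloor,\qquad
W_n=\bigoplus_{j\in J_\infty}(g_nA_j)^{\oplus a_{j,n}}.
\]
Lemma \ref{Lem:loops}(a), (b) and \eqref{eq:normal} give
\[
\frac{\ell(W_n)}{R_n}\leq\sum_{j\in J_\infty}\frac{c_{j,n}}{2}\,\ell(g_nA_j)
\leq C\sum_{j\in J_\infty}c_{j,n}\,h(g_nP_j,G)\leq C.
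\]
So we may assume that $x(W_n)/R_n$ converges to some $L\in\cX$.
For $j\in J_\infty$ the ratio $a_{j,n}/R_n$ tends to zero.
Since $g_n$ is an equivalence,
\[
\frac{h(W_n,W_n)}{R_n^2}=\sum_{j,k\in J_\infty}\frac{a_{j,n}}{R_n}\,\frac{a_{k,n}}{R_n}\,h(A_j,A_k)\longrightarrow0.
\]
Corollary \ref{Cor:limit} applies, and shows that $L$ is a measured lamination.

Let $X\in\bS$.
By Lemma \ref{Lem:loops}(a) and \eqref{eq:basic},
\[
0\leq\sum_{j\in J_\infty}c_{j,n}\,h(g_nP_j,X)-\frac{h(W_n,X)}{R_n}
\leq\sum_{j\in J_\infty}\frac{h(g_nA_j,X)}{R_n}\leq\frac{h(X,G)}{n}.
\]
So the sum over $J_\infty$ tends to $I(L,x(X))$, again by Corollary \ref{Cor:limit}.
Adding \eqref{eq:short}, we obtain $F(X)=m(X)+I(L,x(X))$.

\medskip

\noindent\emph{The lamination is massless.}
The last assertion of Corollary \ref{Cor:limit}, for the chart of $\sigma_1$, shows that $m(L)$ is the limit of $m(W_n)/R_n$.
The summands $g_nA_k$ of $W_n$ lie in $\bK$.
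Hence \eqref{eq:constant} gives
\[
\frac{m(W_n)}{R_n}=\sum_{j\in J_0}c_j\,\frac{h(g_nP_j,W_n)}{R_n}
=\sum_{j\in J_0}\sum_{k\in J_\infty}c_j\,\frac{a_{k,n}}{R_n}\,h(P_j,A_k)\longrightarrow0.
\]
Thus $(m,L)$ is a mixed structure.
\end{proof}

\begin{Rmk}
Suppose that the $\sigma_n$ are rescalings of $g_n\tau$ for a fixed $\tau$, and that $m_{g_n\tau}(G)$ tends to infinity.
Then all the $c_j$ vanish, so $m=0$.
Thus an unbounded sequence in a $B$-orbit can only accumulate at intersection functions of measured laminations.
\end{Rmk}

\begin{Cor} \label{Cor:dim}
The topological dimension of $\Mbar$ is at most $N-1$.
\end{Cor}

\begin{proof}
List the spherical objects as $X_1,X_2,\ldots$.
The topology of $\Mbar$ is induced by the norm $\sum_k2^{-k}|F(X_k)|/\ell(X_k)$.

Fix a chamber, and fix the subsystem $\Phi_0$ of roots on which $Z$ vanishes.
There are countably many such choices.
Let $\Phi_0$ have rank $k$ and $N_0$ positive roots.
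Then $Z$ varies in a complex vector space of dimension $r-k$, and $L$ varies in $\R_{\geq0}^{N_0}$.
By Theorem \ref{Thm:form}(a), the function $m+I(L,x(-))$ depends on $(Z,L)$ in a Lipschitz way.
Its projective class is unchanged by rescaling $(Z,L)$ and by rotating $Z$.
So the corresponding part of $\Mbar$ has Hausdorff dimension at most $N-1$ if $k=r$, and at most $2(r-k)+N_0-2$ if $k<r$.

The subsystem $\Phi_0$ is conjugate to the one spanned by some $k$ simple roots.
There are then $r-k$ simple roots outside it, and at least $r-k-1$ roots of height two.
Hence $N-N_0\geq2(r-k)-1$, and the second bound is also at most $N-1$.
Finally, the topological dimension of a separable metric space is at most its Hausdorff dimension.
\end{proof}

\section{Examples}
\label{sec:examples}

We first produce mixed structures that occur in $\Mbar$, and then compare with the known description in type $A_2$.

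\subsection{Examples from massless spherical objects}

For $m=0$ and $L=x(S)$, the following proposition recovers the boundary points found in \cite{BDL}.
As there, we use high powers of a spherical twist.

\begin{Prop} \label{Prop:converse}
Let $m$ be a degenerate mass.
Let $L$ lie in the closure of the set
\[
\{t\,x(S)\mid t\geq0,\ S\in\bS,\ m(S)=0\}.
\]
Then $(m,L)$ is a mixed structure.
If $m+I(L,x(-))$ is not zero on $\bS$, its projective class lies in $\Mbar$.
\end{Prop}

\begin{proof}
The first assertion follows from Theorem \ref{Thm:form}(d) and continuity.
For the second, it suffices to show that $m+t\,I(x(S),x(-))$ is a pointwise limit of masses.

Choose $\sigma_n$ in the chamber that defines $m$, with $m_{\sigma_n}$ tending to $m$.
Then $m$ is subadditive on exact triangles.
As $m(S)=0$, it is invariant under the twist $T_S$.
This twist is conjugate in $B$ to some $T_v$.
The action of $B$ and the changes of chart are homogeneous and Lipschitz.
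So for each $X\in\bS$, Lemma \ref{Lem:simple}(c) and Theorem \ref{Thm:form}(d) give
\[
x^{\sigma_1}(T_S^kX)=k\,I(x(S),x(X))\,x^{\sigma_1}(S)+O(1)\quad\text{for }k\geq0.
\]
The difference $m_{\sigma_n}-m$ is a linear function on this chart, and it tends to zero.
Therefore, uniformly in $k$,
\[
m_{\sigma_n}(T_S^kX)=m(X)+k\,m_{\sigma_n}(S)\,I(x(S),x(X))+o(1).
\]
Take $k_n=\lfloor t/m_{\sigma_n}(S)\rfloor$.
The masses of $T_S^{-k_n}\sigma_n$ then have the required limit.
\end{proof}

\subsection{The $A_2$-quiver}

Use the chamber whose stable objects in $\cA$ are $S_1$, $U$ and $S_2$, where $U$ is the non-split extension with subobject $S_1$.
Let $V$ be the opposite extension.
For a spherical object $X$ we have
\[
H(X)\cong S_1^{\oplus a}\oplus S_2^{\oplus b}\oplus U^{\oplus u}\oplus V^{\oplus v}\quad\text{with }ab=0.
\]
Its coordinates are $(x_1,x_U,x_2)=(a+v,u,b+v)$.
By \eqref{eq:D} and Theorem \ref{Thm:form}(d),
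\[
I(x(X),x(S_1))=b+|u-v|=x_U+x_2-2\min(x_1,x_U,x_2).
\]
In this category, at most two of the three coordinates of a spherical object are nonzero \cite{BDL}.
So the intersection function of $S_1$ agrees on $\bS$ with the degenerate mass given by $Z(S_1)=0$ and $|Z(S_2)|=1$.
This shows that different mixed structures can give the same point of $\Mbar$.
The space $\Mbar$ is a closed disk here \cite{BDL}, so the bound of Corollary \ref{Cor:dim} is attained.

\section{Open questions}
\label{sec:questions}

\subsection*{Realization of mixed structures}

Proposition \ref{Prop:converse} is only a partial converse to Theorem \ref{Thm:boundary}.

\begin{Ques}
Does every mixed structure with a nonzero function on $\bS$ define a point of $\Mbar$?
Is the intersection function of every measured lamination a limit of multiples of intersection functions of spherical objects?
\end{Ques}

\subsection*{Disjointness and parabolic subgroups}

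In a punctured disk, a lamination that misses an arc is confined to a proper subsurface.
A categorical form of this fact would be useful for the Nielsen--Thurston classification of Artin groups proposed in \cite{HLY}.

\begin{Ques}
Let $L$ be a measured lamination whose intersection function is nonzero but vanishes on some spherical object.
If $g\in B$ preserves the ray of $L$, does a power of $g$ normalize a proper nontrivial parabolic subgroup?
\end{Ques}

\subsection*{Other masses and other quivers}

When masses are weighted by $q^\phi$ with $q\neq1$, the error in Proposition \ref{Prop:charts} need not be negligible.
Outside Dynkin type there is no full twist, and there are infinitely many stable objects up to shift.

\begin{Ques}
What replaces mixed structures for $q\neq1$, and for affine and wild quivers?
\end{Ques}

\appendix

\section{Morphisms between filtered objects}
\label{app:ss}

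The following estimates are variants of Mukai's lemma.
The argument for (b) is that of Ishii and Uehara \cite{IU}.
The spectral sequence of a pair of filtrations is also described in the appendix of \cite{BDLsphere}.

\begin{Lem} \label{Lem:ss}
Let $X,Y\in\D$.
\begin{enumerate}[label=(\alph*)]
\item For any stability condition,
\[
\sum_{\phi\in\R}\sum_{j\in\Z}\dim\Hom^1(X_\phi,Y_{\phi+j}[-j])\leq h(X,Y).
\]
The inequality is strict if $X=Y\neq0$.
\item There is a linear map $\partial\colon\Hom(H(X),H(Y))\ra\Hom^2(H(X),H(Y))$ such that
\[
h(X,Y)=\dim\Hom^1(H(X),H(Y))+\dim\ker\partial+\dim\operatorname{coker}\partial.
\]
Its kernel consists of the maps induced by elements of $\Hom^\bullet(X,Y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The Harder--Narasimhan filtrations give a finite filtration of the complex that computes $\Hom^\bullet(X,Y)$, by the amount by which a map raises phases.
The first page of its spectral sequence is the sum of the spaces $\Hom^n(X_\phi,Y_\psi)$.
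Give this space the weight $n+\psi-\phi$.
By stability and duality, only weights in $[0,2]$ occur.
Each differential raises $n$ by one and strictly raises $\psi-\phi$, so it raises the weight by more than one.
Thus no differential enters or leaves weight one.
The left side of (a) is the dimension of the part of weight one, which proves the inequality.
If $X=Y\neq0$, the identity gives a further surviving class, of weight zero.

For (b), use the filtrations by truncations for $\cA$ instead.
The spectral sequence starts with $\Hom^p(H(X),H(Y))$ for $p=0,1,2$, and each differential raises $p$ by at least two.
So the only differential is a map $\partial$ from $p=0$ to $p=2$.
Its kernel is the image of the edge map, which sends a morphism to its effect on cohomology.
\end{proof}

\end{document}
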